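\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cok}{Coker}
\DeclareMathOperator{\ca}{ca}
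\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fN}{\mathfrak{N}}

\begin{document}
\title{Huneke's conjecture on Fitting ideals in free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 13D02; Secondary 13B22, 13C14, 13D07}
\thanks{{\em Key words and phrases.} Fitting ideal, Jacobian ideal, Brian\c con--Skoda theorem, uniform Artin--Rees theorem, cohomology annihilator, matrix factorization}

\begin{abstract}
Huneke conjectured that, far enough out in a free resolution over a complete local ring containing a field, the Jacobian ideal multiplies the $i$-minors of a differential into the ideal of its $(i+1)$-minors, for all $i$ below the rank. We disprove this over hypersurface domains of every prime characteristic. We then show that the conjecture holds up to a fixed power over every equidimensional ring, and extend this to all quasi-excellent local rings. The main tool is a uniform Brian\c con--Skoda theorem in which the ideals of minors of an arbitrary matrix take the place of the powers of an ideal.
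\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a complete local ring of dimension $d$ containing a field, and let $J$ be its Jacobian ideal. Consider a free resolution
$$
F:\quad\cdots\to F_2\xrightarrow{\varphi_2}F_1\xrightarrow{\varphi_1}F_0
$$
of a finitely generated module. Assume the {\em rank condition} $\rank\varphi_j+\rank\varphi_{j+1}=\rank F_j$ for $j\ge1$, which is automatic over a domain. For $j>d$ the map $\varphi_j$ splits on the regular locus of $R$, so its nonzero ideals of minors $I_i(\varphi_j)$ become trivial there. The following conjecture of Huneke, which is the subject of Wang's paper \cite{W}, is a uniform version of this fact.

\begin{conj}[Huneke]
One has $J\,I_i(\varphi_j)\subseteq I_{i+1}(\varphi_j)$ for all $j>d$ and $0\le i<\rank\varphi_j$.
\end{conj}

Wang proved the conjecture for Cohen--Macaulay rings of characteristic zero. For equidimensional rings of characteristic zero his results give it with a power of $J$ in place of $J$. There are two steps: one shows that $J$, or a power of it, annihilates $\Ext_R^{d+1}(-,-)$, and then one passes from Ext to minors. The first step is now available in all characteristics \cite{DLT,IT1,IT2,K}. The second requires division by integers. Our first result says that this is a real obstruction.

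\begin{thmI}
Let $K$ be a field of characteristic $p>0$, and let $k\ge1$. There are a complete hypersurface domain $R$ with coefficient field $K$, an element $x\in J$, and a nonfree maximal Cohen--Macaulay $R$-module whose minimal free resolution satisfies $x^k\notin I_1(\varphi_j)$ for all odd $j$. For $k=1$ one can take $\dim R=2$.
\end{thmI}

Thus the conjecture is false, already for $i=0$, and no exponent independent of the ring repairs it. Our second result shows that an exponent depending only on the ring does. It covers mixed characteristic as well.

\begin{thmII}
Let $R$ be a quasi-excellent local ring of dimension $d$. In the following, $F$ ranges over all free resolutions with the rank condition, $j>d$, and $0\le i<\rank\varphi_j$.
\begin{enumerate}[\rm(1)]
\item For each ideal $\fa$ with $\Sing R\subseteq V(\fa)$ there is an integer $k$, independent of $F,i,j$, such that $\fa^kI_i(\varphi_j)\subseteq I_{i+1}(\varphi_j)$.
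\item If $R$ is complete, Cohen--Macaulay and contains a field, then $x^{d+2}I_i(\varphi_j)\subseteq I_{i+1}(\varphi_j)$ for all $x\in J$.
\end{enumerate}
\end{thmII}

By the Jacobian criterion, (1) applies to $\fa=J$ whenever $R$ is complete, equidimensional and contains a field. We deduce Theorem II from the next theorem, in which the matrix is arbitrary. A bar denotes integral closure.

\begin{thmIII}
Let $R$ be a Noetherian local ring.
\begin{enumerate}[\rm(1)]
\item For finitely generated modules $N\subseteq L$ there is an integer $h$ such that $I_{j+h}(\varphi)L\cap N\subseteq I_j(\varphi)N$ for all matrices $\varphi$ over $R$ and all $j\ge0$.
\item If the completion of $R$ is reduced, there is an integer $h$ such that $\overline{I_{j+h}(\varphi)}\subseteq I_j(\varphi)$ for all $\varphi$ and all $j\ge0$. If $R$ is regular, one can take $h=\dim R$.
\end{enumerate}
\end{thmIII}

For suitable block diagonal matrices these are the uniform Artin--Rees and Brian\c con--Skoda theorems of Huneke \cite{H}, which Ma, McDonald, R.G. and Schwede \cite{MMRS} have extended to quasi-excellent rings of finite dimension. Applying those theorems to the ideal $I_j(\varphi)$ loses a factor in the size of the minors: over a regular ring one obtains $\overline{I_{dj}(\varphi)}\subseteq\overline{I_j(\varphi)^d}\subseteq I_j(\varphi)$ from \cite{LS}. Andersson \cite{A} has related results on powers of determinantal ideals. Theorem II needs a loss that is independent of $j$, and this is what Theorem III provides.

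Section \ref{prelim} collects definitions and the results that we quote. The counterexamples are built in Section \ref{counter}. In Section \ref{EN} we find uniform annihilators for the homology of an Eagon--Northcott complex and prove Theorem III. Theorem II is proved in Section \ref{positive}, and Section \ref{last} discusses the bounds.

\section{Preliminaries}\label{prelim}

In this section we fix our terminology and recall how the Jacobian ideal acts on free resolutions.

\begin{conv}
Rings are commutative and Noetherian, and modules are finitely generated. An $n\times m$ matrix over $R$ is identified with a map $R^m\to R^n$. The derived category of $R$ is written $D(R)$.
\end{conv}

\begin{nota}
For a matrix $\varphi$, let $I_j(\varphi)$ be the ideal generated by its $j\times j$ minors, with $I_j(\varphi)=R$ for $j\le0$. The largest $t$ with $I_t(\varphi)\ne0$ is the {\em rank} of $\varphi$. Adding zero rows to $\varphi$ changes none of these ideals. We write $\ca^n(R)$ for the ideal of elements that annihilate $\Ext_R^n(M,N)$ for all modules $M,N$. By dimension shifting, it annihilates all higher Ext modules too.
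\end{nota}

The integral closure $\overline I$ of an ideal contains the nilradical $\sqrt0$. Membership in $\overline I$ can be tested modulo the minimal primes, and over a domain it can be tested in the valuation rings of the fraction field that contain the domain; see \cite[Chapters 1 and 6]{SH}.

\begin{dfn}
(1) Let $R=K[[X_1,\dots,X_n]]/(f_1,\dots,f_m)$ have dimension $d$, where $K$ is a field. The {\em Jacobian ideal} $J$ of $R$ is generated by the $(n-d)$-minors of $(\partial f_s/\partial X_t)$.

(2) Let $R$ be a finite $S$-algebra with multiplication map $\mu:R\otimes_SR\to R$. The {\em Noether different} is $\fN(R/S)=\mu(0:\Ker\mu)$. Its elements are the sums $\delta=\sum a_ib_i$ such that
\begin{equation}\label{central}
\textstyle\sum ra_i\otimes b_i=\sum a_i\otimes rb_i\quad\text{for all }r\in R.
\end{equation}
\end{dfn}

The following lemma goes back to Wang \cite{W}; see also \cite{IT2}. We include the short argument.

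\begin{lem}\label{wang}
Let $R$ be a $d$-dimensional complete Cohen--Macaulay local ring containing a field.
\begin{enumerate}[\rm(1)]
\item The ideal $J$ lies in a sum of ideals $\fN(R/S)$, where each $S$ is a complete regular local subring over which $R$ is finite and free.
\item One has $J\subseteq\ca^{d+1}(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By prime avoidance we can change the variables so that any $d$ of them form a system of parameters of $R$. Let $S$ be the power series ring in such $d$ variables. The derivatives with respect to the other $n-d$ variables present $\Omega_{R/S}$, so $J$ is the sum of the zeroth Fitting ideals of these modules. Since $\Omega_{R/S}=\Ker\mu\otimes_{R\otimes_SR}R$, its Fitting ideal is the image of that of $\Ker\mu$. The latter annihilates $\Ker\mu$.

(2) Let $\delta=\sum a_ib_i\in\fN(R/S)$, and let $N$ be a $d$-th syzygy over $R$. Then $N$ is $S$-free, so $R\otimes_SN$ is $R$-free. By \eqref{central} the map $v\mapsto\sum a_i\otimes b_iv$ from $N$ to $R\otimes_SN$ is $R$-linear. Multiplication by $\delta$ on $N$ factors through it, whence $\delta\Ext_R^1(N,-)=0$.
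\end{proof}

Annihilators of Ext enter our proofs only through the next observation.

\begin{lem}\label{homotopy}
Let $x\in\ca^{d+1}(R)$, and let $F$ be a free resolution of a module $M$. For each $j>d$ there is a map $\chi:F_{j-1}\to F_j$ with $\varphi_j\chi\varphi_j=x\varphi_j$.
\end{lem}

\begin{proof}
Put $N=\im\varphi_j$. The module $\Ext_R^1(\cok\varphi_j,N)\cong\Ext_R^j(M,N)$ is killed by $x$. Hence multiplication by $x$ on $N$ extends to a map $F_{j-1}\to N$. Let $\chi$ be a lift of this map along $F_j\to N$.
\end{proof}

We shall also use four known theorems.

\begin{thm}\label{known}
\begin{enumerate}[\rm(1)]
\item {\rm(Bhatt \cite[Theorem 1.2]{B})} If $B$ is a regular ring and $Z\to\Spec B$ is proper and surjective, then $B\to\RG(Z,\OO_Z)$ has a left inverse in $D(B)$.
\item {\rm(Raynaud--Gruson \cite[I, Th\'eor\`eme 5.2.2]{RG})} Let $B$ be a domain and $Y\to\Spec B$ a projective morphism. There is a blowup $Z$ of a nonzero ideal of $B$ such that the schematic closure in $Y\times_BZ$ of the generic fiber is flat over $Z$.
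\item {\rm(Cohen; Gabber \cite[Th\'eor\`eme 7.1]{GO} in prime characteristic)} A complete local domain is finite over a complete regular local subring over which its fraction field is separable.
\item {\rm(Kimura \cite[Corollary 2.6]{K}, building on \cite{DLT,IT1})} If $R$ is a quasi-excellent local ring of dimension $d$, then $V(\ca^{d+1}(R))=\Sing R$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem I}\label{counter}

In characteristic $p$ a nonzero idempotent matrix can have zero diagonal. In this section we turn such matrices into matrix factorizations with a small ideal of entries. Fix a field $K$ of characteristic $p$.

\begin{lem}\label{mf}
Let $P$ be a formal power series ring over $K$, and let $e=(e_{st})$ be an idempotent $2r\times2r$ matrix over $\FF_p$ of rank $r\ge1$. Let $w_1,\dots,w_{2r}\in P$ be nonzero, let $a,c\in P$, and let $y\in P$ be a prime element that does not divide $c$. Suppose that an ideal $\fb$ of $P$ satisfies
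$$
ya\,e_{st}\frac{w_s}{w_t}\in\fb\quad\text{and}\quad c\,\frac{w_s}{w_t}\in\fb\quad\text{for all }s,t,\qquad\text{and}\qquad(ya)^k\notin\fb.
$$
Put $f=z^2-yaz-yc^2$. Then the conclusion of Theorem {\rm I} holds for $R=P[[z]]/(f)$ and $x=\partial f/\partial z$.
\end{lem}

\begin{proof}
By Weierstrass division $R=P[z]/(f)$. The polynomial $f$ is Eisenstein at $y$, so $R$ is a domain. Choose an invertible matrix $g$ over $\FF_p$ with $e=g\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)g^{-1}$, and let $W$ be the diagonal matrix with entries $w_s$. Over the fraction field of $P$, define
$$
\Theta=Wg\begin{pmatrix}ya\,1_r&c\,1_r\\yc\,1_r&0\end{pmatrix}g^{-1}W^{-1}.
$$
The $(s,t)$ entry of $\Theta$ is $ya\,e_{st}w_s/w_t$ plus a $P$-multiple of $cw_s/w_t$. Thus all entries of $\Theta$ lie in $\fb$. We have $\Theta^2=ya\Theta+yc^2$, and so the commuting matrices $z-\Theta$ and $z-ya+\Theta$ have product $f\cdot1_{2r}$. Their entries are nonunits. By \cite{E1}, the $R$-module $\cok(z-\Theta)$ is maximal Cohen--Macaulay and nonfree, and its minimal free resolution has $\varphi_j=z-\Theta$ for odd $j$.

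For these $j$ we get $I_1(\varphi_j)\subseteq(z,\fb)R$. Since $c\in\fb$, we have $R/(z,\fb)R=P/\fb$. The image of $x^k=(2z-ya)^k$ in this ring is $(-ya)^k$, which is nonzero.
\end{proof}

The {\em graph} of a square matrix $e$ has an arrow $s\to t$ whenever $e_{st}\ne0$. To handle large $k$ we need idempotents whose graphs have no short cycles.

\begin{lem}\label{girth}
Let $k\ge1$ and $r=p^k(p-1)$. There is an idempotent $2r\times2r$ matrix over $\FF_p$ of rank $r$ whose graph has no closed directed walk of length $1,\dots,k$.
\end{lem}

\begin{proof}
Put $m=k+1$ and $n=p^m-1$. In $\FF_p[T]/(T^n-1)$ the element $\theta=T+T^p+\cdots+T^{p^{m-1}}$ satisfies $\theta^p=\theta$, so $\theta^{p-1}$ is idempotent. Let $e$ be the matrix of multiplication by $\theta^{p-1}$ in the basis $1,T,\dots,T^{n-1}$. Its rank is the number of elements of $\FF_{p^m}$ with nonzero trace to $\FF_p$, which is $r$.

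If $e_{st}\ne0$, then $s-t$ is congruent modulo $n$ to a sum of $p-1$ powers of $p$. A closed walk of length $l\ge1$ therefore gives a sum of $l(p-1)$ powers of $p$ that is divisible by $n$. Read the exponents modulo $m$, and replace $p$ equal terms by a single term as long as this is possible. This preserves the class modulo $n$ and lowers the number of terms. We end with a nonzero sum $\sum_{i<m}c_ip^i$ with $0\le c_i\le p-1$. It is divisible by $n$ only if all $c_i$ equal $p-1$. Hence $l\ge m$.

Finally $n\le2r$, so we can add zero rows and columns to reach size $2r$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm I}]
Take $e$ from Lemma \ref{girth}. For vertices $v,s$ of its graph, let $\rho(v,s)$ be the minimum of $k$ and the directed distance from $v$ to $s$. For an arrow $s\to t$ we have
$$
\rho(v,t)\le\rho(v,s)+1\ \text{ for all }v,\qquad\rho(t,s)=k,\qquad\rho(t,t)=0.
$$
The middle equality holds because there is no closed walk of length $1,\dots,k$. Set $P=K[[X_1,\dots,X_{2r},y]]$ and
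$$
w_s=\prod_vX_v^{\rho(v,s)},\quad a=\prod_vX_v,\quad c=a^{2k+1},\quad\fb=(X_1^{k+1},\dots,X_{2r}^{k+1}).
$$
If $e_{st}\ne0$, then $aw_s/w_t$ is a monomial divisible by $X_t^{k+1}$. Every $cw_s/w_t$ is a monomial divisible by $a^{k+1}$. Also $(ya)^k\notin\fb$. Lemma \ref{mf} now gives the first assertion.

For the second, let $\Xi$ be the $(p+1)\times(p+1)$ matrix all of whose entries are $1$. Then $\Xi^2=\Xi$, so $1-\Xi$ is an idempotent of rank $p$ with zero diagonal. Enlarge it by zeros to a $2p\times2p$ matrix $e$. In $P=K[[u,v]]$ put $w_s=u^{s-1}v^{p+1-s}$ for $s\le p+1$ and $w_s=v^p$ for the other $s$. Take
$$
a=u^pv^p,\quad c=a^3,\quad y=u+v,\quad\fb=(yu^{p+l}v^{p-l}\mid0<|l|\le p)+(u,v)^{6p}.
$$
The two inclusions in Lemma \ref{mf} hold. Looking at degree $2p+1$ shows $ya\notin\fb$. Hence the conjecture fails over the two-dimensional domain
$$
K[[u,v,z]]/\bigl(z^2-(u+v)u^pv^pz-(u+v)u^{6p}v^{6p}\bigr).\qedhere
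$$
\end{proof}

\section{Proof of Theorem III}\label{EN}

This section has three parts. We first produce elements that split all birational modifications at once. Next we show that they annihilate the homology of a complex which records all the minors of a matrix. Finally we remove these elements by induction on dimension. Throughout, $U$ is an indeterminate.

\subsection{Uniform splitting elements}

\begin{dfn}
Let $R$ be a complete local ring and $A=R[U]$. A {\em modification} is a disjoint union $Y=\coprod Y_\fp$ over the minimal primes $\fp$ of $R$, where $Y_\fp$ is an integral scheme that is projective and birational over $\Spec(R/\fp)[U]$. Let $\fs(R)$ be the ideal of those $c\in R$ such that, for every modification $Y$, multiplication by $c$ on $A$ factors in $D(A)$ through the natural map $A\to\RG(Y,\OO_Y)$.
\end{dfn}

Elements of this kind are used in \cite{MMRS}, where they come from regular alterations. We obtain ours from traces, as one does for test elements in tight closure theory.

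\begin{prop}\label{split}
Let $R$ be a complete local ring.
\begin{enumerate}[\rm(1)]
\item If $R$ is regular, then $\fs(R)=R$.
\item If $R$ is a domain, then $\fs(R)\ne0$.
\item If $R$ is Cohen--Macaulay and contains a field, then $J\subseteq\fs(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is Theorem \ref{known}(1). For the others, let $S\subseteq R$ be a complete regular local subring over which $R$ is finite and torsion-free. The trace over the fraction field of $S$ restricts to $\Tr:R\to S$, because $S$ is normal. Let $\tau:R\to\RHom_S(R,S)$ be the morphism in $D(R)$ adjoint to $\Tr$. We claim that
\begin{equation}\label{claim}
\sigma\tau\in\fs(R)\quad\text{for every morphism }\sigma:\RHom_S(R,S)\to R\text{ in }D(R).
\end{equation}

Put $B=S[U]$, let $Q$ be its fraction field, and let $Y$ be a modification. The generic fiber of $Y\to\Spec B$ is the spectrum of $(A\otimes_BQ)_{\rm red}$. Apply Theorem \ref{known}(2). A flat projective morphism to an integral scheme with finite generic fiber is finite. After normalizing the blowup, we obtain a normal scheme $Z$, projective and birational over $\Spec B$, such that the schematic closure $Y'$ of the generic fiber in $Y\times_BZ$ is finite over $Z$. Denote the projection by $g:Y'\to Z$.

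A local section of $g_*\OO_{Y'}$ is an element of $(A\otimes_BQ)_{\rm red}$ that is integral over $\OO_Z$. Any lift of it to $A\otimes_BQ$ is again integral, so the trace of the lift lies in $\OO_Z$. This trace does not depend on the lift, since nilpotent elements have trace zero. We thus get an $\OO_Z$-linear map $g_*\OO_{Y'}\to\OO_Z$. Together with Theorem \ref{known}(1) it gives morphisms
$$
A\to\RG(Y,\OO_Y)\to\RG(Z,g_*\OO_{Y'})\to\RG(Z,\OO_Z)\to B
$$
in $D(B)$, whose composite is $\Tr\otimes_SB$. By adjunction, $\tau\otimes_SB:A\to\RHom_B(A,B)$ factors in $D(A)$ through $A\to\RG(Y,\OO_Y)$. Composing with $\sigma\otimes_SB$ proves \eqref{claim}.

(2) Choose $S$ as in Theorem \ref{known}(3). By separability, $\tau$ becomes an isomorphism over the fraction field of $R$. Morphisms between complexes with finitely generated total homology commute with localization. Hence a nonzero multiple of the inverse comes from some $\sigma$, and $\sigma\tau\ne0$.

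(3) Take $S$ as in Lemma \ref{wang}(1) and $\delta=\sum a_ib_i\in\fN(R/S)$. Here $\RHom_S(R,S)=\Hom_S(R,S)$, and $\sigma(\lambda)=\sum\lambda(a_i)b_i$ is $R$-linear by \eqref{central}. Let $(v_l)$ be an $S$-basis of $R$ with dual basis $(v_l^*)$. Using \eqref{central} again,
$$
\sigma(\Tr)=\sum_{i,l}v_l^*(v_la_i)b_i=\sum_{i,l}v_l^*(a_i)v_lb_i=\delta.
$$
Thus $\fN(R/S)\subseteq\fs(R)$, and Lemma \ref{wang}(1) finishes the proof.
\end{proof}

\subsection{An Eagon--Northcott complex}

Let $\varphi$ be an $n\times m$ matrix over $R$ with $n\ge1$. Put $A=R[U]$ and
$$
\psi=(U\cdot1_n\mid\varphi):\ V=A^{n+m}\to G=A^n.
$$
Up to sign, the maximal minors of $\psi$ are the products of $U^{n-j}$ with the $j$-minors of $\varphi$. Hence
$$
\fI:=I_n(\psi)=\bigoplus_{l\ge0}I_{n-l}(\varphi)\,U^l.
$$
Let $E(\varphi)$ be the Eagon--Northcott complex of $\psi$. Its terms are
$$
E_0=\textstyle\bigwedge^nG,\qquad E_s=\bigwedge^{n+s-1}V\otimes(\Sym^{s-1}G)^*\quad(s\ge1),
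$$
and $H_0(E(\varphi))=A/\fI$. The Eagon--Northcott complex is defined for any map of vector bundles, commutes with base change, and is exact when the map is surjective; see \cite[Appendix A2.6]{E2}.

In the next proof we compare $E(\varphi)$ with an acyclic complex on a blowup. This follows the treatment of powers of an ideal in \cite[Section 2]{MMRS}. The additional point is that the two complexes differ in degree $s$ by a sheaf killed by $U^{s-1}$, whatever the size of $\varphi$.

\begin{prop}\label{key}
Let $R$ be a complete local ring of dimension $d$, and let $c\in\fs(R)$. For every matrix $\varphi$ over $R$ the following hold.
\begin{enumerate}[\rm(1)]
\item $c\,U^{d+1}H_1(E(\varphi))=0$.
\item $c\,\overline{I_{j+d}(\varphi)}\subseteq I_j(\varphi)$ for all $j\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_\fp$ be the normalized blowup of the ideal $\fI\cdot(R/\fp)[U]$, which is nonzero because $U^n\in\fI$. Since $A$ is excellent, $Y=\coprod Y_\fp$ is a modification. As $\dim A=d+1$, the fibers of $Y\to\Spec A$ have dimension at most $d$. Therefore
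\begin{equation}\label{cd}
H^q(Y,\mathcal F)=0\quad\text{for all coherent sheaves $\mathcal F$ and all }q>d.
\end{equation}
Write $E=E(\varphi)$, and use a subscript $Y$ for pullback. For a bounded complex $X$ of coherent sheaves, put $\HH_s(X)=H^{-s}\RG(Y,X)$. By the projection formula, $\HH_s(E_Y)=H_s(E\otimes_A\RG(Y,\OO_Y))$. Since $c\in\fs(R)$, it follows that
\begin{equation}\label{ker}
c\cdot\Ker\bigl(H_s(E)\to\HH_s(E_Y)\bigr)=0\quad\text{for all }s.
\end{equation}

Let $\NN\subseteq G_Y$ be the image of $\psi_Y$. Locally on $Y$, one maximal minor of $\psi$ generates the invertible ideal $\fI\OO_Y$. By Cramer's rule the corresponding $n$ columns form a basis of $\NN$. So $\NN$ is a vector bundle of rank $n$, and
$$
\textstyle UG_Y\subseteq\NN\subseteq G_Y,\qquad\bigwedge^n\NN=\fI\bigwedge^nG_Y.
$$
The Eagon--Northcott complex of the surjection $V_Y\to\NN$ is exact. Replace its degree zero term $\bigwedge^n\NN$ by $\bigwedge^nG_Y$, and call the result $E'$. Then $E'$ is a resolution of $\OO_Y/\fI\OO_Y$.

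The inclusions $(\Sym^sG_Y)^*\subseteq(\Sym^s\NN)^*$ make $E_Y$ a subcomplex of $E'$, because the two complexes coincide at the generic points of $Y$. Put $C=E'/E_Y$. From $U^s\Sym^sG_Y\subseteq\Sym^s\NN$ we get $U^s(\Sym^s\NN)^*\subseteq(\Sym^sG_Y)^*$. Thus $C_0=0$, and $U^{s-1}C_s=0$ for $s\ge1$.

Fix $s\ge1$, and let $C_{\le s+d}$ be the subcomplex formed by the terms of degree at most $s+d$. By \eqref{cd} we have $\HH_s(C/C_{\le s+d})=0$. So $\HH_s(C)$ is a quotient of $\HH_s(C_{\le s+d})$, which gives
\begin{equation}\label{C}
U^{s+d-1}\HH_s(C)=0.
\end{equation}
Since $\HH_1(E')=0$, there are exact sequences
$$
\HH_2(C)\to\HH_1(E_Y)\to0,\qquad\HH_1(C)\to\HH_0(E_Y)\to H^0(Y,\OO_Y/\fI\OO_Y).
$$

(1) By \eqref{C} and the first sequence, $U^{d+1}$ kills $\HH_1(E_Y)$. Now apply \eqref{ker}.

(2) Adding zero rows to $\varphi$ at the outset, we may assume $n\ge j+d$. Let $b\in\overline{I_{j+d}(\varphi)}$. Then $bU^{n-j-d}$ is integral over $\fI$. As $Y$ is normal and $\fI\OO_Y$ is invertible, this element is a section of $\fI\OO_Y$. By the second sequence, its class in $\HH_0(E_Y)$ comes from $\HH_1(C)$. By \eqref{C}, the class of $bU^{n-j}$ is therefore zero. Now \eqref{ker} yields $cbU^{n-j}\in\fI$, which means $cb\in I_j(\varphi)$.
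\end{proof}

\subsection{Induction on dimension}

To remove the factor $c$, we pass to domains by a prime filtration and then lower the dimension by factoring out a nonzero uniform annihilator. Inductions of this form are used by Huneke \cite{H} for powers of ideals and by Dao and Takahashi \cite[Theorem 5.7]{DT} for syzygies.

\begin{prop}\label{dev}
Let $R$ be a complete local ring and $L$ an $R$-module. There is an integer $h$ such that $U^hH_1(E(\varphi)\otimes_RL)=0$ for all matrices $\varphi$ over $R$.
\end{prop}

\begin{proof}
We use induction on $\dim L$, starting with $L=0$. The terms of $E(\varphi)$ are flat over $R$. Hence, if $0\to L'\to L\to L''\to0$ is exact and $h',h''$ work for $L',L''$, then $h'+h''$ works for $L$. By a prime filtration we may thus assume $L=R/\fp$ with $\fp$ prime. Since $E(\varphi)$ commutes with base change, we may further assume that $L=R$ is a domain, say of dimension $d$.

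Choose $0\ne c\in\fs(R)$ by Proposition \ref{split}(2). By induction some $h'$ works for $R/cR$. Put $H=H_1(E(\varphi))$. The exact sequence $0\to R\xrightarrow{c}R\to R/cR\to0$ embeds $H/cH$ in $H_1(E(\varphi)\otimes_RR/cR)$. Hence $U^{h'}H\subseteq cH$, and Proposition \ref{key}(1) gives $U^{h'+d+1}H=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm III}]
By faithful flatness we may assume that $R$ is complete.

(1) Take $h$ from Proposition \ref{dev} for the module $L/N$. We may assume that $\varphi$ has $n\ge j+h$ rows. There is an exact sequence
$$
H_1(E(\varphi)\otimes_RL/N)\to N[U]/\fI N[U]\to L[U]/\fI L[U].
$$
If $v\in I_{j+h}(\varphi)L\cap N$, then the class of $vU^{n-j-h}$ is in the kernel of the second map. Therefore $vU^{n-j}\in\fI N[U]$, that is, $v\in I_j(\varphi)N$.

(2) For regular $R$, apply Proposition \ref{key}(2) with $c=1$. Next let $R$ be a domain of dimension $d$. Choose $0\ne c\in\fs(R)$, and take $h'$ from (1) for $cR\subseteq R$. Then
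$$
c\,\overline{I_{j+h'+d}(\varphi)}\subseteq I_{j+h'}(\varphi)\cap cR\subseteq c\,I_j(\varphi),
$$
and we can cancel $c$. Finally, let $R$ be reduced, and embed it in $L=\prod R/\fp$, where $\fp$ runs over the minimal primes. Let $h_1$ work for all the domains $R/\fp$, and take $h_2$ from (1) for $R\subseteq L$. Then $\overline{I_{j+h_1+h_2}(\varphi)}\subseteq I_{j+h_2}(\varphi)L\cap R\subseteq I_j(\varphi)$.
\end{proof}

\section{Proof of Theorem II}\label{positive}

We now combine the results of Section \ref{EN} with the identity of Lemma \ref{homotopy}. The link is the following lemma. It uses valuations when $i$ is far from the rank, and a determinantal identity when $i$ is close to it.

\begin{lem}\label{link}
Let $R$ be a ring, $x\in R$, and let $\varphi,\chi$ be matrices with $\varphi\chi\varphi=x\varphi$. Suppose that $\varphi$ has rank $t$ over $R/\fp$ for every minimal prime $\fp$ not containing $x$. Then for all $0\le i<t$ and $h\ge0$,
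$$
x^{h+1}I_i(\varphi)\subseteq I_{i+1}(\varphi)+\overline{I_{i+1+h}(\varphi)}.
$$
\end{lem}

\begin{proof}
Suppose first that $i+1+h\le t$. We show that $x^{h+1}I_i(\varphi)$ is integral over $I_{i+1+h}(\varphi)$. This is clear modulo a minimal prime that contains $x$. Let $\fp$ be another minimal prime, and pass to a valuation ring between $R/\fp$ and its fraction field. There we may change bases so that $\varphi$ is diagonal, with nonzero entries $a_1\mid a_2\mid\cdots\mid a_t$. The equation $\varphi\chi\varphi=x\varphi$ gives $a_l^2\chi_{ll}=xa_l$, so each $a_l$ divides $x$. Hence $a_1\cdots a_{i+1+h}$ divides $x^{h+1}a_1\cdots a_i$, as required.

Now suppose that $t-i\le h$. Let $\varphi$ have $n$ rows. An $i$-minor of $\varphi$ has the form $\Delta=\det(\beta\varphi\alpha)$, where $\alpha$ has $i$ columns and $\beta$ has $i$ rows. Consider the polynomial
$$
P(T)=\det\begin{pmatrix}\beta\varphi\alpha&T\beta\varphi\chi\\\varphi\alpha&1_n+T\varphi\chi\end{pmatrix}=\sum_qP_qT^q.
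$$
Expanding with respect to the summand $1_n$ shows that $P_q$ is a sum of $(i+q)$-minors of $\left(\begin{smallmatrix}\beta\\1_n\end{smallmatrix}\right)\varphi\,(\alpha\mid\chi)$. Thus $P_q\in I_{i+q}(\varphi)$. We claim that
\begin{equation}\label{id}
P(T)=\Delta\,(1+xT)^{t-i}
\end{equation}
modulo each minimal prime $\fp$ not containing $x$.

To see this, work over an algebraic closure of the fraction field of $R/\fp$. Both sides are polynomial in the entries of $\alpha$ and $\beta$. As $i\le t$, the condition $\Delta\ne0$ defines a nonempty open set, so we may assume that it holds. The matrix $e=\varphi\chi/x$ is an idempotent with image $\im\varphi$. The matrix $\pi=\varphi\alpha(\beta\varphi\alpha)^{-1}\beta$ is an idempotent of rank $i$ with $e\pi=\pi$. It follows that $(1-\pi)e$ is an idempotent of rank $t-i$. Taking a Schur complement, we obtain
$$
P(T)=\Delta\det\bigl(1_n+xT(1-\pi)e\bigr)=\Delta\,(1+xT)^{t-i}.
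$$

By \eqref{id}, the element $x(x^{t-i}\Delta-P_{t-i})$ lies in every minimal prime. Hence $x^{h+1}\Delta\in I_t(\varphi)+\sqrt0$. This ideal is contained in $I_{i+1}(\varphi)+\overline{I_{i+1+h}(\varphi)}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm II}]
Let $x\in\ca^{d+1}(R)$, so that $R_x$ is regular. If $\fp$ is a minimal prime not containing $x$, then $R_\fp$ is a field. The ranks of $\varphi_j$ and $\varphi_{j+1}$ over $R_\fp$ add up to $\rank F_j$, and they do not exceed the ranks over $R$. By the rank condition they equal the ranks over $R$. Lemmas \ref{homotopy} and \ref{link} therefore give
$$
x^{h+1}I_i(\varphi_j)\subseteq I_{i+1}(\varphi_j)+\overline{I_{i+1+h}(\varphi_j)}\quad\text{for all }h\ge0.\eqno(*)
$$

(1) The ring $R/\sqrt0$ is reduced and quasi-excellent, so its completion is reduced. Take $h$ from Theorem III(2) for this ring. Then $(*)$ shows $x^{h+1}I_i(\varphi_j)\subseteq I_{i+1}(\varphi_j)+\sqrt0$. Since $R_x$ is reduced, $x^l\sqrt0=0$ for some $l$. Thus $x^{h+1+l}I_i(\varphi_j)\subseteq I_{i+1}(\varphi_j)$, with an exponent independent of $F,i,j$. Applying this to finitely many generators of $\ca^{d+1}(R)$, we see that a fixed power of this ideal multiplies each $I_i(\varphi_j)$ into $I_{i+1}(\varphi_j)$. By Theorem \ref{known}(4), some power of $\fa$ lies in $\ca^{d+1}(R)$.

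(2) Let $x\in J$. By Lemma \ref{wang}(2) we may use $(*)$, and we take $h=d$. By Propositions \ref{split}(3) and \ref{key}(2) we have $x\,\overline{I_{i+1+d}(\varphi_j)}\subseteq I_{i+1}(\varphi_j)$. Multiplying $(*)$ by $x$ gives the assertion.
\end{proof}

\section{Remarks and open questions}\label{last}

We close by comparing our bounds with examples.

\begin{rem}
Let $\varphi$ be block diagonal with $n$ blocks, each a row of generators of an ideal $I$. Then $I_j(\varphi)=I^j$ for $j\le n$. This is how Theorem III recovers the uniform theorems for powers over local rings. Take $I=(X_1^d,\dots,X_d^d)$ in $K[[X_1,\dots,X_d]]$ with $d\ge2$. The element $(X_1\cdots X_d)^{d-1}$ lies in $\overline{I^{d-1}}$ but not in $I$. So for regular rings the shift $d$ in Theorem III(2) cannot be lowered to $d-2$.
\end{rem}

\begin{rem}
Let $R$ be a domain. In the situation of Lemma \ref{link}, the coefficient of $T$ in \eqref{id} gives $(t-i)\,x\,I_i(\varphi)\subseteq I_{i+1}(\varphi)$. For Cohen--Macaulay domains of characteristic zero this is Wang's theorem. For Cohen--Macaulay domains of characteristic $p$ it shows that the conjecture can fail only when $i\equiv\rank\varphi_j\pmod p$.
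\end{rem}

Let $\kappa(d,p)$ be the least exponent that can replace $d+2$ in Theorem II(2) for all rings as there of characteristic $p$ and dimension at most $d$. Section \ref{counter} shows that $\kappa(d,p)>k$ once $d\ge2p^k(p-1)+1$. Thus for fixed $p$ the growth of $\kappa(d,p)$ is at least logarithmic and at most linear in $d$.

\begin{ques}
What is the order of growth of $\kappa(d,p)$? Does Huneke's conjecture hold for isolated hypersurface singularities of prime characteristic?
\end{ques}

\end{document}
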